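\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{On Hodge Laplacians with Unbounded Forman Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the Forman curvature of an infinite simplicial complex may tend to $-\infty$ while still forcing essential self-adjointness of the Hodge Laplacian. For the combinatorial weight, and more generally for products of vertex weights, a monotone lower bound $-\kappa(r)$ in terms of the combinatorial distance $r$ is sufficient if and only if $\sum\kappa(n)^{-1/2}=\infty$. No completeness, local finiteness or uniform positivity is assumed. For arbitrary uniformly positive weights $m$, the same test is sharp with $\log(1+r+m)$ in place of $r$. This improves a theorem of Bartmann and Keller, who assume a constant lower bound.
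\end{abstract}
\maketitle

\section{Introduction}

On an infinite simplicial complex, the Hodge Laplacian may have many self-adjoint realizations. Two kinds of hypotheses are known to exclude this, and both come from the theory of graphs.

The first is completeness. It is expressed through intrinsic metrics in \cite{HKMW,Sc} and \cite[Theorem~4.11]{BK}, and through cut-off functions in \cite{AT,Ch,EJ}. Such criteria restrict the growth of degrees. The results of \cite{Mi} for Schr\"odinger operators with potentials unbounded from below also assume a form of completeness.

The second is a lower bound on the weight, which makes a maximum principle available \cite{KL}. Bartmann and Keller \cite{BK} wrote the Hodge Laplacian of a general weighted complex as a signed Schr\"odinger operator whose potential is the Forman curvature $F$, see also \cite{Fo,JM}. They deduced essential self-adjointness when the weight is uniformly positive and $F$ is bounded from below \cite[Theorem~4.9]{BK}. Their proof uses a criterion from \cite{Go,GKS} which compares potential and degree along every infinite path. In \cite{BK2} they study the heat equation under form bounded curvature.

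We ask what lower bound on the curvature is really needed. Let $|\tau|$ denote the combinatorial distance of a simplex $\tau$ from a root. Let $\kappa:[0,\infty)\to[1,\infty)$ be nondecreasing with
\begin{equation}\label{test}
\sum_{n=1}^\infty\frac{1}{\sqrt{\kappa(n)}}=\infty,
\end{equation}
for instance $\kappa(r)=1+r^2$. We show that each of the following conditions implies essential self-adjointness of the up-, down- and Hodge Laplacians.
\begin{itemize}
\item[(1)] The weight is a product of vertex weights, for example $m\equiv1$, and $F(\tau)\ge-\kappa(|\tau|)$, Theorem~\ref{main}.
\item[(2)] The weight is uniformly positive and $F(\tau)\ge-\kappa\big(\log(1+|\tau|+m(\tau))\big)$, Theorem~\ref{positive}.
\end{itemize}
Both are optimal. Whenever the series \eqref{test} converges, there are two-dimensional complexes which satisfy the respective bound, up to a constant, and for which even form uniqueness fails, Theorem~\ref{sharp}. In the case of (1), they have weight $m\equiv1$.

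Criterion (1) is our main result. For the combinatorial weight, it replaces the constant bound of \cite[Theorem~6.1(c)]{BK} by the optimal one. For other product weights, it also removes uniform positivity. It applies to complexes which are incomplete for every intrinsic metric, Example~\ref{cliques}. Criterion (2) contains \cite[Theorem~4.9]{BK} as the case of constant $\kappa$.

Criterion (1) is false for general uniformly positive weights, Example~\ref{paths}, and its proof uses the combinatorics of the complex. The usual bound for the commutator of the coboundary operator with a cut-off function involves the square root of the degree. In Section~\ref{sec:parallel} we show that, on forms of positive degree, the curvature can take over this role once the cut-off is averaged over links. This rests on a rigidity theorem for parallel forms. The two criteria are proved in Section~\ref{sec:esa}, and Section~\ref{sec:examples} contains the examples and the questions we leave open.

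Throughout, $C$ denotes a positive constant which may change from line to line. We write $\|\omega\|_A$ for the norm of the restriction of $\omega$ to a set $A$ of simplices.

\section{Setting}

\subsection{Basic Definitions}
We use the framework of \cite{BK}, in the equivalent language of alternating forms. Let $\Sigma$ be a simplicial complex on a countable vertex set $V$, and let $\Sigma_k$, $k\ge0$, be its set of $k$-simplices. We write $\tau\prec\sigma$ if $\tau$ is a face of $\sigma$ of codimension one. A \emph{weight} is a function $m:\Sigma\to(0,\infty)$ with $\sum_{\sigma\succ\tau}m(\sigma)<\infty$ for all $\tau$. We put $m=0$ outside of $\Sigma$. In \cite{BK}, the empty simplex is adjoined when the vertices have finite total weight. This changes the operators below by bounded ones, so we omit it.

The operators split over connected components, so we assume that the $1$-skeleton is connected. Fix a vertex $o$, let $|x|$ be the combinatorial distance from $o$ to $x$, and put
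\[
|\tau|=\max_{x\in\tau}|x|,\qquad B_r=\{\tau\in\Sigma\mid|\tau|\le r\}.
\]

For an ordered simplex $\tau=(x_0,\dots,x_k)$, we write $z\tau=(z,x_0,\dots,x_k)$. The tuple $\tau-x_i$ arises by deleting $x_i$, and $\tau[i\to z]$ by replacing it with $z$. A \emph{$k$-form} is a real alternating function on ordered $k$-simplices. The space $\ell^2$ has the norm $\|\omega\|^2=\sum_\Sigma m\omega^2$, and $C_c$ denotes the finitely supported forms. Let
\[
\delta\omega(\sigma)=\sum_i(-1)^i\omega(\sigma-x_i),\qquad
\partial\omega(\rho)=\frac1{m(\rho)}\sum_{z\notin\rho}m(z\rho)\,\omega(z\rho),
\]
\[
\Delta^+=\partial\delta,\qquad\Delta^-=\delta\partial,\qquad\Delta=\Delta^H=\partial\delta+\delta\partial,\qquad Q(\omega)=\|\delta\omega\|^2+\|\partial\omega\|^2.
\]
For $\circ\in\{\pm,H\}$, let $\Delta_c^\circ$ be the restriction of $\Delta^\circ$ to $C_c$. In all cases considered below, it is a positive symmetric operator on $\ell^2$. We then have the following facts from \cite[Propositions~4.7 and~4.8]{BK}. The operator $\Delta^H_c$ is essentially self-adjoint if and only if
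\begin{equation}\label{eq}
\Delta\omega=-\omega
\end{equation}
has no nonzero solution in $\ell^2$, and in that case $\Delta^\pm_c$ are essentially self-adjoint as well. Since $\Delta$ preserves the degree, it suffices to consider $k$-forms for each $k$.

\emph{Form uniqueness}, written $Q^\circ_D=Q^\circ_N$, means that $C_c$ is a core for the maximal $\ell^2$-realization of $\delta$, $\partial$ or $\delta+\partial$, according as $\circ$ is $+$, $-$ or $H$.

\subsection{The Forman Curvature}
Fix an ordering of each simplex. By \cite[Section~3.4]{BK}, there are symmetric functions $b\ge0$ and $\vartheta\in\{\pm1\}$ such that
\begin{equation}\label{schr}
\Delta\omega(\tau)=\frac1{m(\tau)}\sum_{\tau'}b(\tau,\tau')\big(\omega(\tau)-\vartheta(\tau,\tau')\omega(\tau')\big)+F(\tau)\omega(\tau).
\end{equation}
The potential $F$, denoted by $c^H/m$ in \cite{BK}, is the \emph{Forman curvature}. On vertices, we have $b(x,y)=m(xy)$, $\vartheta=1$ and $F=0$. In positive dimension, $b$ vanishes except on pairs of distinct simplices with a common face $\rho$ of codimension one, and
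\begin{equation}\label{bF}
\begin{split}
b(x\rho,z\rho)&=\Big|\frac{m(x\rho)m(z\rho)}{m(\rho)}-m(xz\rho)\Big|,\\
F(\tau)&=\sum_{\rho\prec\tau}\frac{m(\tau)}{m(\rho)}+\sum_{\sigma\succ\tau}\frac{m(\sigma)}{m(\tau)}-\sum_{\tau'}\frac{b(\tau,\tau')}{m(\tau)}.
\end{split}
\end{equation}
In particular, $|\tau|$ and $|\tau'|$ differ by at most one if $b(\tau,\tau')>0$. For a function $g$ on $\Sigma$, symmetrizing \eqref{schr} gives the ground state formula
\begin{equation}\label{gs}
Q(g\omega)=\langle\Delta\omega,g^2\omega\rangle+\frac12\sum_{\tau,\tau'}b(\tau,\tau')\vartheta(\tau,\tau')\,\omega(\tau)\omega(\tau')\big(g(\tau)-g(\tau')\big)^2.
\end{equation}
It holds, for example, if $\Sigma$ is locally finite and $g$ has finite support.

\subsection{Product Weights}

\begin{definition}[Product weight]
A weight $m$ is a \emph{product weight} if $m(\tau)=\prod_{x\in\tau}\mu(x)$ for some $\mu:V\to(0,\infty)$.
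\end{definition}

The choice $\mu\equiv1$ gives the combinatorial weight. On finite complexes, the associated operators are the vertex-weighted Laplacians of \cite{Le,HL}. We regard $\mu$ as a measure on $V$ and define
\[
N(\tau)=\{z\in V\mid\tau\cup\{z\}\in\Sigma\},\qquad d(\tau)=\mu(N(\tau)).
\]
Note that $\tau\subseteq N(\tau)\subseteq N(\tau-x)$ for $x\in\tau$. In \eqref{bF}, we now have $b(x\rho,z\rho)=0$ if $xz\rho\in\Sigma$, and $b(x\rho,z\rho)=m(\rho)\mu(x)\mu(z)$ otherwise. Hence, for $\dim\tau\ge1$,
\begin{equation}\label{Fd}
d(\tau)-F(\tau)=\sum_{\tau'}\frac{b(\tau,\tau')}{m(\tau)}=\sum_{x\in\tau}\big(d(\tau-x)-d(\tau)\big).
\end{equation}
All terms of the last sum are nonnegative. Thus, $F(\tau)\ge-K$ implies
\begin{equation}\label{doubling}
d(\tau-x)+K\le2\big(d(\tau)+K\big),\qquad x\in\tau.
\end{equation}
For a form $\omega\in C_c$ of degree $k\ge1$, expanding the squares in $Q$ yields the Bochner formula
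\begin{equation}\label{bochner}
Q(\omega)=\E(\omega)+\sum_\Sigma mF\omega^2,\qquad
\E(\omega)=\frac12\sum m(\rho)\mu(x)\mu(z)\big(\omega(x\rho)+\omega(z\rho)\big)^2.
\end{equation}
The last sum runs over $\rho\in\Sigma_{k-1}$ and $x\ne z$ with $x\rho,z\rho\in\Sigma_k$ and $xz\rho\notin\Sigma$.

By the Cauchy--Schwarz inequality, a $k$-form satisfies
\begin{equation}\label{bounded}
\|\delta\omega\|^2\le(k+2)\sum_\Sigma m\,d\,\omega^2,\qquad
\partial\omega(\rho)^2\le d(\rho)\sum_z\mu(z)\omega(z\rho)^2.
\end{equation}
Suppose that $d$ is bounded on each ball $B_r$, as will be the case by Lemma~\ref{degree}. Then $\delta$ and $\partial$ are bounded on the $k$-forms supported in any given ball. So, by continuity, their adjointness, the identity $\partial\partial=0$ and \eqref{bochner} extend from $C_c$ to such forms in $\ell^2$. Moreover, $\delta$ and $\partial$ preserve square summability on balls in each degree. Formula \eqref{gs} holds if the $k$-form $\omega$ is square summable on balls and $g$ is bounded and supported in a ball.

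\section{Parallel Forms and Cut-off Functions}\label{sec:parallel}

In this section we first study forms for which the energy $\E$ vanishes. We then turn the result into an estimate for arbitrary forms.

\subsection{Rigidity of Parallel Forms}
No weight is involved in this subsection.

\begin{definition}[Parallel form]
A $k$-form $\omega$, $k\ge1$, is \emph{parallel} if $\omega(x\rho)=-\omega(z\rho)$ whenever $x\rho$ and $z\rho$ are distinct $k$-simplices with $xz\rho\notin\Sigma$.
\end{definition}

Let $\alpha$ be a $k$-form, $k\ge1$. For an ordered simplex $\sigma=(x_0,\dots,x_{k+1})$, a set $I\subseteq\{0,\dots,k+1\}$ and a vertex $z$, we put
\[
a_i(\sigma)=(-1)^i\alpha(\sigma-x_i),\qquad a_I(\sigma)=\sum_{i\in I}a_i(\sigma),\qquad S_z(\sigma)=\{i\mid z\in N(\sigma-x_i)\}.
\]
The equation $\delta\alpha(\sigma)=0$ says that the sum of all $a_i(\sigma)$ vanishes. The next theorem shows that many partial sums vanish too.

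\begin{theorem}[Rigidity]\label{rigid}
Let $\alpha$ be a parallel $k$-form with $\delta\alpha=0$, and let $\beta$ be a parallel $(k+1)$-form. If $\beta(\sigma)\ne0$, then $a_U(\sigma)=0$ for every union $U=S_{z_1}(\sigma)\cup\dots\cup S_{z_p}(\sigma)$.
\end{theorem}

For the rest of this subsection, $\alpha$ and $\beta$ are as in the theorem. We begin with a single vertex $z$.

\begin{lemma}\label{one}
Let $\sigma$ be any ordered $(k+1)$-simplex and $z\notin N(\sigma)$. Put $S=S_z(\sigma)$ and $\sigma^j=\sigma[j\to z]$ for $j\in S$. Then:
\begin{itemize}
\item[(a)] $\beta(\sigma^j)=-\beta(\sigma)$, and $a_i(\sigma^j)=-a_i(\sigma)$ for $i\notin S$.
\item[(b)] $\sum_{j\in I}a_I(\sigma^j)=a_I(\sigma)$ for $I\subseteq S$.
\item[(c)] $a_S(\sigma)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The union of $\sigma$ and $\sigma^j$ is not a simplex. For $i\notin S$, neither is the union of $\sigma-x_i$ and $\sigma^j-x_i$. This gives (a). We have $a_j(\sigma^j)=a_j(\sigma)$, and $a_i(\sigma^j)=-a_j(\sigma^i)$ for distinct $i,j\in S$ since $\alpha$ is alternating. This gives (b). Finally, (a) and $\delta\alpha=0$ show that $a_S(\sigma^j)=-a_S(\sigma)$, so (b) becomes $(1+\#S)a_S(\sigma)=0$.
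\end{proof}

For two vertices, we need a lemma on graphs. Its condition (i) is the forcing relation of Gallai's theory of transitive orientations \cite{Ga}, and the transitivity step below is a variant of the triangle lemma of that theory. Two vertices are \emph{twins} if they have the same neighbors.

\begin{lemma}\label{graph}
Let $\Gamma$ be a finite connected bipartite graph. For non-adjacent, possibly equal, vertices $u,v$, let real numbers $Y(u,v)=-Y(v,u)$ be given such that
\begin{itemize}
\item[(i)] $Y(u,v)=Y(u,w)$ if $v\sim w$ and $u$ is adjacent to neither,
\item[(ii)] $\sum_{w\sim v}Y(w,u)+\sum_{w\sim u}Y(w,v)=0$ if $u\sim v$.
\end{itemize}
If $u$ and $v$ have a common neighbor and $Y(u,v)\ne0$, then they are twins.
\end{lemma}
\begin{proof}
For distinct and pairwise non-adjacent $u,v,w$, we have $Y(u,v)=Y(u,w)$ in each of the following cases.
\begin{itemize}
\item[(1)] Some path from $v$ to $w$ contains no neighbor of $u$.
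\item[(2)] The three vertices have a common neighbor $c$, and some neighbor $t$ of $u$ is adjacent to neither $v$ nor $w$.
\end{itemize}
Case (1) is immediate from (i). In case (2), $c$ and $t$ are non-adjacent since $\Gamma$ is bipartite. So (i) gives $Y(v,u)=Y(v,t)=Y(c,t)$, and the same holds with $w$ in place of $v$. One of the two cases applies whenever
\begin{itemize}
\item[(3)] $v$ and $w$ are twins and $u$ is not their twin.
\end{itemize}

Write $u<v$ if $u,v$ are non-adjacent, are not twins, and $Y(u,v)>0$. We claim that this relation is transitive. Let $u<v<w$. Since $Y(v,u)<0<Y(v,w)$, the vertices $u,w$ are distinct. They are non-adjacent by (i), and they are not twins by (3). Suppose that $Y(u,w)\le0$. Then, for each $p\in\{u,v,w\}$, the function $Y(p,\cdot)$ takes different values at the other two vertices. Hence, neither (1) nor (2) applies to any ordering of the triple.

Choose two of the three vertices at minimal distance $n\ge2$, and a shortest path between them. As (1) fails, the path contains a neighbor $c$ of the third vertex. Adding the distances from the third vertex to the other two, we get $2n\le n+2$. Thus $n=2$, and $c$ is a common neighbor of all three. Since $u$ and $v$ are not twins, some vertex is adjacent to exactly two or to exactly one of the three. Then (1) or (2) applies, a contradiction. This proves the claim.

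Let $\phi(v)=\#\{u\mid u<v\}$. By transitivity, $u<v$ implies $\phi(u)<\phi(v)$. By (3), $\phi$ agrees on twins. Multiplying (ii) by $\phi(u)+\phi(v)$ and summing over the edges gives
\[
0=\sum_v\sum_{u,w\sim v}Y(w,u)\big(\phi(u)+\phi(v)\big)=\frac12\sum_v\sum_{u,w\sim v}Y(w,u)\big(\phi(u)-\phi(w)\big).
\]
Each term on the right is nonnegative. It is positive if $Y(w,u)\neq0$ and $u,w$ are not twins. The lemma follows.
\end{proof}

\begin{lemma}\label{two}
Let $\beta(\sigma)\ne0$, let $z,z'\notin N(\sigma)$ and let $j\in S_z(\sigma)\setminus S_{z'}(\sigma)$. If $a_j(\sigma)\ne0$, then $S_{z'}(\sigma[j\to z])=S_{z'}(\sigma)$.
\end{lemma}
\begin{proof}
The set $W=\sigma\cup\{z,z'\}$ has $k+4$ elements, and we describe its subsets by their complements. Fix an ordering of $W$. Define the alternating functions
\[
\beta^*(u,v)=\sgn(u,v,\sigma')\,\beta(\sigma'),\qquad\alpha^*(u,v,w)=\sgn(u,v,w,\tau)\,\alpha(\tau),
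\]
where $\sigma'$ and $\tau$ are orderings of $W\setminus\{u,v\}$ and $W\setminus\{u,v,w\}$, provided that these sets are simplices. Since the forms are parallel, $\beta^*(u,v)$ is independent of $v$ if $W\setminus\{u\}\notin\Sigma$. Likewise, $\alpha^*(u,v,w)$ is independent of $w$ if $W\setminus\{u,v\}\notin\Sigma$.

Let $P=\{u\in W\mid W\setminus\{u\}\in\Sigma\}$. Join distinct $u,v\in W\setminus P$ by an edge if $W\setminus\{u,v\}\in\Sigma$. Then $z\sim z'$, and we let $\Gamma$ be the connected component of this edge. For $u\in\Gamma$, the sign $\varepsilon(u)$ of $\beta^*(u,v)$ does not depend on $v\sim u$. We have $\varepsilon(u)=-\varepsilon(v)$ along edges, and $\varepsilon(z)\neq0$ because $\beta(\sigma)\ne0$. So $\varepsilon$ takes the values $\pm1$, and $\Gamma$ is bipartite.

For distinct non-adjacent $u,v\in\Gamma$, put
\[
Y(u,v)=\varepsilon(u)\varepsilon(v)\,\alpha^*(u,v,w),
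\]
where $w$ is any neighbor of $u$ or of $v$. Put also $Y(u,u)=0$. Then $Y$ is well defined and antisymmetric. It satisfies condition (i) of Lemma~\ref{graph}, since $\alpha^*$ is alternating and $\varepsilon(w)=-\varepsilon(v)$ for $w\sim v$.

To check (ii), let $u\sim v$. Apply Lemma~\ref{one}(c) to the simplex $W\setminus\{u,v\}$, once with the vertex $u$ and once with $v$. This gives
\[
\sum_{w\sim v,\,w\ne u}\alpha^*(u,v,w)=-\sum_{w\in P}\alpha^*(u,v,w)=\sum_{w\sim u,\,w\ne v}\alpha^*(u,v,w).
\]
The terms on the left equal $Y(w,u)$ and those on the right equal $-Y(w,v)$. So (ii) holds.

The assumption on $j$ means that $x_j\notin P$, $x_j\sim z'$ and $x_j\not\sim z$. Moreover, $|Y(x_j,z)|=|a_j(\sigma)|\ne0$. By Lemma~\ref{graph}, $x_j$ and $z$ are twins. For $i\ne j$, we have $i\in S_{z'}(\sigma)$ if and only if $x_i\in P$ or $x_i\sim z$. Similarly, $i\in S_{z'}(\sigma[j\to z])$ if and only if $x_i\in P$ or $x_i\sim x_j$. The index $j$ belongs to neither set. Hence, the two sets agree.
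\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
If some $z_q$ lies in $N(\sigma)$, then $U$ contains all indices and $a_U(\sigma)=\delta\alpha(\sigma)=0$. We exclude this and use induction on $p$, for all $\sigma$ simultaneously. The case $p=1$ is Lemma~\ref{one}(c). Let $p\ge2$ and put
\[
U'=S_{z_2}(\sigma)\cup\dots\cup S_{z_p}(\sigma),\qquad A=U\setminus U',\qquad O=\{0,\dots,k+1\}\setminus U.
\]
For $j\in A$, let $\sigma^j=\sigma[j\to z_1]$, so that $\beta(\sigma^j)\ne0$. Define
\[
I=\{j\in A\mid S_{z_q}(\sigma^j)=S_{z_q}(\sigma)\text{ for }q=2,\dots,p\}.
\]

Let $i\in A\setminus I$. By Lemma~\ref{two}, $a_i(\sigma)=0$. We claim that also $a_i(\sigma^j)=0$ for $j\in I$. Otherwise, Lemma~\ref{two} applies to the simplex $\sigma^j$, the vertices $x_j$ and $z_q$, and the index $i$. It gives
\[
S_{z_q}(\sigma^j[i\to x_j])=S_{z_q}(\sigma^j)=S_{z_q}(\sigma),\qquad q=2,\dots,p.
\]
These sets contain neither $i$ nor $j$, and $\sigma^j[i\to x_j]$ is $\sigma^i$ with the entries $i$ and $j$ exchanged. So $i\in I$, a contradiction.

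By the induction hypothesis, $a_{U'}$ vanishes at $\sigma$ and at $\sigma^j$, $j\in I$. Hence, $a_A=-a_O$ at these simplices. With Lemma~\ref{one}(a), we obtain for $j\in I$
\[
a_I(\sigma^j)=a_A(\sigma^j)=-a_O(\sigma^j)=a_O(\sigma)=-a_A(\sigma)=-a_I(\sigma).
\]
Now Lemma~\ref{one}(b) yields $(1+\#I)a_I(\sigma)=0$. Thus, $a_U(\sigma)=a_{U'}(\sigma)+a_I(\sigma)=0$.
\end{proof}

\subsection{A Commutator Estimate}
Let $m$ be a product weight such that $d$ is bounded on balls. We extend a function $\chi$ on $V$ to simplices by
\[
\bar\chi(\tau)=\frac1{d(\tau)}\sum_{z\in N(\tau)}\mu(z)\chi(z).
\]
For a $k$-form $\alpha$, a $(k+1)$-form $\beta$ and $K>0$, let
\[
J(\alpha,\beta)=\big\langle\delta(\bar\chi\alpha)-\bar\chi\,\delta\alpha,\beta\big\rangle,\qquad Q_K(\alpha)=Q(\alpha)+K\|\alpha\|^2.
\]
The point of the next estimate is that $d$ does not appear in it.

\begin{theorem}[Commutator estimate]\label{comm}
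Let $k\ge1$, and assume that $F\ge-K$ on the simplices of dimension at most $k+1$ in $B_{R+1}$. Let $|\chi(x)-\chi(y)|\le L$ for adjacent vertices $x,y$. If $\alpha,\beta\in\ell^2$ are supported in $B_R$, then
\[
|J(\alpha,\beta)|\le CL\big(Q_K(\alpha)^{1/2}\|\beta\|+\|\alpha\|\,Q_K(\beta)^{1/2}\big),
\]
where $C$ depends only on $k$.
\end{theorem}
\begin{proof}
We have
\[
J(\alpha,\beta)=\sum_{\sigma\in\Sigma_{k+1}\cap B_R}m(\sigma)\beta(\sigma)\gamma(\sigma),\qquad
\gamma(\sigma)=\sum_ia_i(\sigma)\big(\bar\chi(\sigma-x_i)-\bar\chi(\sigma)\big).
\]
Let $N^*(\sigma)=\bigcup_iN(\sigma-x_i)$. A vertex $z\in N^*(\sigma)$ has distance at most two from every vertex of $N(\sigma)$. Therefore, $|\chi(z)-\bar\chi(\sigma)|\le2L$.

\emph{Step 1: Small degree.} If $d(\sigma)<K$, then $d(\tau)\le3K$ for all $\tau\prec\sigma$ by \eqref{doubling}. Hence,
\[
\sum_{d(\sigma)<K}m(\sigma)\gamma(\sigma)^2\le CL^2\sum_{d(\tau)\le3K}m(\tau)d(\tau)\alpha(\tau)^2\le CL^2K\|\alpha\|^2,
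\]
where $\sigma$ ranges over $B_R$. So these simplices contribute at most $CL\,Q_K(\alpha)^{1/2}\|\beta\|$.

From now on, we only consider $\sigma\in B_R$ with $d(\sigma)\ge K$. Iterating \eqref{doubling} gives $d(x)+K\le2^{k+2}d(\sigma)$ for $x\in\sigma$. For a neighbor $z$ of $x$, it gives $d(z)+K\le2(d(xz)+K)\le2(d(x)+K)$. Thus,
\begin{equation}\label{compare}
d(z)\le2^{k+3}d(\sigma),\qquad z\in N^*(\sigma).
\end{equation}

\emph{Step 2: Sampling.} We couple the averages $\bar\chi(\sigma-x_i)$ by correlated sampling, as in \cite{Br}. Start with $U_0=\varnothing$. As long as $U_{p-1}$ misses an index, draw $z_p$ from the normalized restriction of $\mu$ to $\bigcup_{i\notin U_{p-1}}N(\sigma-x_i)$, and put $U_p=U_{p-1}\cup S_{z_p}(\sigma)$. The process stops after at most $k+2$ steps. The vertex whose draw adds the index $i$ is distributed according to the normalized restriction of $\mu$ to $N(\sigma-x_i)$. Consequently,
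\[
\gamma(\sigma)=\mathbb{E}\sum_p\big(\chi(z_p)-\bar\chi(\sigma)\big)\,a_{U_p\setminus U_{p-1}}(\sigma).
\]
Call $(\sigma,z_1,\dots,z_p)$ a \emph{configuration} if $1\le p\le k+2$ and all $z_q$ lie in $N^*(\sigma)$. Associate to it
\[
W=\sigma\cup\{z_1,\dots,z_p\},\qquad w=m(\sigma)\prod_{q=1}^p\frac{\mu(z_q)}{d(\sigma)}.
\]
All normalizing constants in the process are at least $d(\sigma)$. So the remaining part of $|J(\alpha,\beta)|$ is at most
\begin{equation}\label{rest}
2L\sum w\,|\beta(\sigma)|\,|a_{U_p\setminus U_{p-1}}(\sigma)|.
\end{equation}
Here and below, the sums run over configurations.

\emph{Step 3: Linear algebra.} Let $|\omega|_W$ and $e_W(\omega)$ denote $\|\omega\|$ and $\E(\omega)^{1/2}$, computed with weight one on the subcomplex induced on $W$. Theorem~\ref{rigid}, applied to this subcomplex, leaves two possibilities. Either the linear functional $\beta\mapsto\beta(\sigma)$ vanishes on the kernel of the seminorm $e_W(\beta)$, or $\alpha\mapsto a_{U_p\setminus U_{p-1}}(\sigma)$ vanishes on the kernel of the seminorm $e_W(\alpha)+|\delta\alpha|_W$.

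In finite dimensions, a functional which vanishes on the kernel of a seminorm is bounded by a multiple of that seminorm. Since $\#W\le2k+4$, there are only finitely many isomorphism types of a configuration together with its induced subcomplex. So, with $C$ depending only on $k$,
\begin{equation}\label{dichotomy}
|\beta(\sigma)|\,|a_{U_p\setminus U_{p-1}}(\sigma)|\le C\,|\beta|_W\big(e_W(\alpha)+|\delta\alpha|_W\big)+C\,e_W(\beta)\,|\alpha|_W.
\end{equation}

\emph{Step 4: Counting.} We claim that every set $Z$ of $l$ vertices, $1\le l\le k+3$, satisfies
\begin{equation}\label{count}
\sum_{W\supseteq Z}w\,d(\sigma)^{l-k-2}\le C\prod_{y\in Z}\mu(y).
\end{equation}
List a configuration as $(y_1,\dots,y_n)$ with $n=k+2+p$. Join two positions if their entries are equal or adjacent. The resulting graph is connected. Choose $l$ positions which carry the elements of $Z$, and a spanning forest with these positions as roots. Let $\pi$ be its parent map. By \eqref{compare},
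\[
w\,d(\sigma)^{l-k-2}=d(\sigma)^{l-n}\prod_{i=1}^n\mu(y_i)\le C\prod_{y\in Z}\mu(y)\prod_{i\text{ not a root}}\frac{\mu(y_i)}{d(y_{\pi(i)})}.
\]
Fix $n$, the roots with their entries, and $\pi$. Summing the last product over $y_i\in N(y_{\pi(i)})$, starting from the leaves, gives one. The number of choices we have fixed is bounded in terms of $k$. This proves \eqref{count}.

Each term of $|\cdot|_W^2$ or $e_W(\cdot)^2$ involves a set $Z\subseteq W$ of vertices, and the corresponding term of $\|\cdot\|^2$ or $\E$ has the weight $\prod_{y\in Z}\mu(y)$. Thus, \eqref{count} with $l=k+2$ gives
\[
\sum w\,|\beta|_W^2\le C\|\beta\|^2,\qquad\sum w\,\big(e_W(\alpha)^2+|\delta\alpha|_W^2\big)\le C\big(\E(\alpha)+\|\delta\alpha\|^2\big).
\]
With $l=k+1$ and $l=k+3$, it gives
\[
\sum\frac{w}{d(\sigma)}\,|\alpha|_W^2\le C\|\alpha\|^2,\qquad\sum w\,d(\sigma)\,e_W(\beta)^2\le C\,\E(\beta).
\]
By \eqref{bochner}, we have $\E(\alpha)\le Q_K(\alpha)$ and $\E(\beta)\le Q_K(\beta)$. Inserting \eqref{dichotomy} into \eqref{rest} and applying the Cauchy--Schwarz inequality finishes the proof.
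\end{proof}

\section{Essential self-adjointness}\label{sec:esa}

In this section, $\kappa:[0,\infty)\to[1,\infty)$ is nondecreasing and satisfies \eqref{test}. By Cauchy condensation, this is equivalent to
\begin{equation}\label{dyadic}
\sum_n\frac{2^n}{\sqrt{\kappa(2^n)}}=\infty.
\end{equation}

\subsection{A Curvature Criterion for Product Weights}

\begin{theorem}[Product weights]\label{main}
Let $m$ be a product weight. Assume that for each $k\ge1$ there is $C_k>0$ such that
\[
F(\tau)\ge-C_k\,\kappa(|\tau|),\qquad\tau\in\Sigma_k.
\]
Then $\Delta^\circ_c$ is essentially self-adjoint for all $\circ\in\{\pm,H\}$.
\end{theorem}

We need two lemmas, both under the hypotheses of the theorem. Of the curvature bounds, they only use the one on edges. The first sums the curvature along a geodesic, in the spirit of Forman's Myers theorem \cite{Fo} and of the Laplacian comparison in \cite{MW}.

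\begin{lemma}[Degree growth]\label{degree}
A vertex $x$ with $|x|=n\ge1$ satisfies
\[
d(x)\le4n\,d(o)+C_1n^2\kappa(n).
\]
In particular, $d\le CR^2\kappa(R)$ on $B_R$ for $R\ge1$.
\end{lemma}
\begin{proof}
Let $o=x_0,\dots,x_n=x$ be a shortest path with edges $e_i=\{x_{i-1},x_i\}$. For each vertex $z$, the set $I_z=\{i\mid z\in N(x_i)\}$ is contained in three consecutive integers. Let $f_i(z)$ be $1$, $-1$ or $0$ according as $I_z$ contains both, one or none of $i-1$ and $i$. By \eqref{Fd},
\[
F(e_i)=3d(e_i)-d(x_{i-1})-d(x_i)\le\sum_z\mu(z)f_i(z).
\]
Put $\phi_i=n-i+\frac12$ and $\Phi(z)=\sum_{i=1}^n\phi_if_i(z)$. If $0\in I_z$, then $\Phi(z)\le2\phi_1=2n-1$.

If $0\notin I_z$, then each maximal run of consecutive integers in $I_z$ produces one of the blocks
\[
(-1,-1),\qquad(-1,1,-1),\qquad(-1,1,1,-1)
\]
in the sequence $(f_i(z))$. The last entry is deleted if the run ends at $n$. As $\phi$ is positive and affine, a full block contributes at most zero to $\Phi(z)$. The shortened blocks contribute $-\frac12$, $-1$ and $-\frac12$, respectively.

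In all cases, $\Phi\le2n\,1_{N(o)}-\frac12\,1_{N(x)}$. Since $\sum_i\phi_i=n^2/2$, we conclude
\[
-\tfrac12C_1n^2\kappa(n)\le\sum_i\phi_iF(e_i)\le2n\,d(o)-\tfrac12d(x).\qedhere
\]
\end{proof}

Theorem~\ref{comm} does not cover functions, so we treat them separately.

\begin{lemma}\label{functions}
Let $f$ be a $0$-form with $\Delta f=-f$. If $f\in\ell^2$, or if $f=\partial\omega$ for a $1$-form $\omega\in\ell^2$, then $f=0$.
\end{lemma}
\begin{proof}
In both cases, $f$ is square summable on balls. Suppose $f\neq0$. After a change of sign, $u=(f-t)_+$ is nonzero for some $t>0$. Where $u>0$, we have $\Delta u\le\Delta f\le-t$. Let
\[
M(R)=\sum_{|x|\le R}\mu(x)u(x)\le t^{-1}\|f\|_{B_R}^2.
\]
For $R\in\mathbb N$, let $g(x)=\min\{1,(2-|x|/R)_+\}$. Since $b(x,y)\le\mu(x)\mu(y)$, formula \eqref{gs} gives
\[
\|\delta(gu)\|^2+tM(R)\le R^{-2}M(2R)^2.
\]
If $f\in\ell^2$, then $M$ is bounded, and this fails for large $R$. If $f=\partial\omega$, then
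\[
tM(R)\le\langle f,gu\rangle=\langle\omega,\delta(gu)\rangle\le\|\omega\|R^{-1}M(2R).
\]
So $M(2^n)$ grows faster than any exponential in $n$. On the other hand, $M(2^n)\le C4^n\kappa(2^n)$ by \eqref{bounded} and Lemma~\ref{degree}. Hence, $\kappa(2^n)\ge16^n$ for large $n$, which contradicts \eqref{dyadic}.
\end{proof}

The final summation in the following proof is modelled on Karp's Liouville theorem \cite{Ka}.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{degree}, $d$ is bounded on balls, so the $\Delta_c^\circ$ are symmetric operators on $\ell^2$. Suppose that a nonzero $k$-form $\omega\in\ell^2$ solves \eqref{eq}. Then $\delta\omega$ and $\partial\omega$ are square summable on balls and solve \eqref{eq} too. By Lemma~\ref{functions}, we have $k\ge1$, and $\partial\omega=0$ if $k=1$. Put
\[
E(s)=\|\omega\|_{B_s}^2+\|\delta\omega\|_{B_s}^2+\|\partial\omega\|_{B_s}^2.
\]
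Choose $n_0\ge5$ with $E(2^{n_0})>0$. For $n\ge n_0$, let
\[
R=2^n,\qquad T_n=\frac{R}{\sqrt{\kappa(4R)}},\qquad\varepsilon_n=\|\omega\|_{B_{4R}\setminus B_{R/2}}.
\]
The constants below do not depend on $n$.

\emph{Claim 1.} If $R\le s<s+h\le2R$ and $h\ge16$, then
\begin{equation}\label{step}
T_n^2E(s)^2\le C(R/h)^4\,\varepsilon_n^2\,\big(E(s+h)-E(s)\big).
\end{equation}

\emph{Proof of the claim.} Let $\chi(x)$ be one for $|x|\le s+3h/8$, zero for $|x|\ge s+5h/8$, and affine in $|x|$ in between. Then $\bar\chi$ is nonnegative, is supported in a ball and equals one on $B_s$. Testing \eqref{eq} with $\bar\chi\omega$ gives
\begin{equation}\label{flux}
E(s)\le\sum_\Sigma m\bar\chi\big(\omega^2+(\delta\omega)^2+(\partial\omega)^2\big)=J(\partial\omega,\omega)-J(\omega,\delta\omega).
\end{equation}

Let $g(\tau)$ be the piecewise affine function of $|\tau|$ which equals one on $[s+h/4,s+3h/4]$ and vanishes outside of $(s+h/8,s+7h/8)$. For $z\in N(\tau)$, the numbers $|z|$ and $|\tau|$ differ by at most one. As $h\ge16$, it follows that $g(\tau)=g(\sigma)=1$ whenever $\tau\prec\sigma$ and $\bar\chi(\tau)\ne\bar\chi(\sigma)$. Hence, $J(\alpha,\beta)=J(g\alpha,g\beta)$.

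Put $A=B_{s+h}\setminus B_s$ and $K=\max\{C_1,\dots,C_{k+1}\}\,\kappa(4R)$. Let $u$ be one of $\omega$, $\delta\omega$ and $\partial\omega$. By \eqref{Fd} and Lemma~\ref{degree}, we have $\sum_{\tau'}b(\tau,\tau')\le CR^2K\,m(\tau)$ for $\tau\in B_{2R}$ of dimension at most $k+1$. So \eqref{gs} and $\Delta u=-u$ yield
\[
Q_K(gu)\le C\,\frac{R^2K}{h^2}\,\|u\|_A^2.
\]
We apply Theorem~\ref{comm} with $L=4/h$ to the pair $(g\omega,g\delta\omega)$ and, if $k\ge2$, to $(g\partial\omega,g\omega)$. Then \eqref{flux} becomes
\[
E(s)\le C\,\frac{R\sqrt K}{h^2}\,\|\omega\|_A\big(\|\delta\omega\|_A+\|\partial\omega\|_A\big),
\]
which implies \eqref{step}.

\emph{Claim 2.} We have
\[
T_n^2\le C\varepsilon_n^2\Big(\frac1{E(R)}-\frac1{E(2R)}\Big).
\]

\emph{Proof of the claim.} If $E(2R)\le2E(R)$, this follows from \eqref{step} with $s=h=R$. So let $E(2R)>2E(R)$. It then suffices to show $T_n^2E(R)\le C\varepsilon_n^2$. Put $s_j=2R-2^{-j}R$ for $j\ge0$.

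Suppose that $E(s_{j+1})\le16E(s_j)$ for some $j\le n-5$, and take the first such $j$. Then $E(s_j)\ge16^jE(R)$. On the other hand, \eqref{step} with $s=s_j$ and $h=2^{-j-1}R$ gives $T_n^2E(s_j)\le C16^j\varepsilon_n^2$. This yields the required bound.

If there is no such $j$, then \eqref{bounded} and Lemma~\ref{degree} give
\[
16^{n-4}E(R)\le E(2R)\le2\big(E(2R)-E(R)\big)\le CR^2\kappa(4R)\varepsilon_n^2=C16^n\varepsilon_n^2/T_n^2.
\]
This settles the claim.

By Claim~2, the Cauchy--Schwarz inequality and telescoping,
\[
\sum_{n\ge n_0}T_n\le C\Big(\sum_n\varepsilon_n^2\Big)^{1/2}E(2^{n_0})^{-1/2}<\infty.
\]
This contradicts \eqref{dyadic}.
\end{proof}

Under a slower decay, the curvature of the edges alone controls all degrees. This includes the case of a constant lower bound on the edges.

\begin{corollary}
Let $m$ be a product weight, and assume $F(e)\ge-C\log^2(2+|e|)$ for all edges $e$. Then $\Delta_c^\circ$ is essentially self-adjoint for all $\circ\in\{\pm,H\}$.
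\end{corollary}
\begin{proof}
By \eqref{Fd}, we have $F(\tau)\ge-(k+1)\max_{x\in\tau}d(x)$ on $\Sigma_k$. By Lemma~\ref{degree}, Theorem~\ref{main} therefore applies with $\kappa(r)=1+r^2\log^2(2+r)$.
\end{proof}

\subsection{A Curvature Criterion for Uniformly Positive Weights}

We now allow weights which have no product structure.

\begin{theorem}[Uniformly positive weights]\label{positive}
Let $\inf m>0$. Assume that for each $k\ge1$ there is $C_k>0$ such that
\[
F(\tau)\ge-C_k\,\kappa\big(\log(1+|\tau|+m(\tau))\big),\qquad\tau\in\Sigma_k.
\]
Then $\Delta^\circ_c$ is essentially self-adjoint for all $\circ\in\{\pm,H\}$.
\end{theorem}

The proof uses the classical device of building cut-off functions from the level sets of the solution.

\begin{proof}
The complex is locally finite, since $m$ is locally summable and uniformly positive. As $F=0$ on vertices, we may put $C_0=1$. Suppose that a nonzero $k$-form $\omega\in\ell^2$ solves \eqref{eq}, and let $f=|\omega|$. By \eqref{schr},
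\begin{equation}\label{kato}
\sum_{\tau'}b(\tau,\tau')\big(f(\tau)-f(\tau')\big)\le-m(\tau)F(\tau)f(\tau).
\end{equation}
Fix $\tau_0$ with $f(\tau_0)>0$. For $0<t<f(\tau_0)$, let $\Omega_t$ be the connected component of $\tau_0$ in $\{f>t\}$ with respect to the graph $b$. Its total weight is at most $\|\omega\|^2t^{-2}$, so it has at most $Ct^{-2}$ elements. Since it is connected, there is $0<t_0<\min\{1,f(\tau_0)\}$ such that $1+|\tau|+m(\tau)\le t^{-3}$ for $\tau\in\Omega_t$ and $t\le t_0$. Put $K(t)=C_k\kappa(3\log(1/t))$. Summing \eqref{kato} over $\Omega_t$ gives
\begin{equation}\label{level}
\sum_{\tau\in\Omega_t,\ \tau'\notin\Omega_t}b(\tau,\tau')\big(f(\tau)-f(\tau')\big)\le K(t)\sum_{f>t}mf.
\end{equation}

For $0<\varepsilon<t_0$, let
\[
\Lambda=\int_\varepsilon^{t_0}\frac{dt}{t\sqrt{K(t)}},\qquad g=\frac1\Lambda\int_\varepsilon^{t_0}1_{\Omega_t}\frac{dt}{t\sqrt{K(t)}}.
\]
Then $g$ has finite support and $g(\tau_0)=1$. Let $b(\tau,\tau')>0$ and $g(\tau)>g(\tau')$. The set $I$ of those $t\in[\varepsilon,t_0]$ with $\tau\in\Omega_t$ and $\tau'\notin\Omega_t$ is contained in $[f(\tau'),f(\tau)]$. By the Cauchy--Schwarz inequality,
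\begin{align*}
f(\tau)f(\tau')\big(g(\tau)-g(\tau')\big)^2&\le\frac{f(\tau)f(\tau')}{\Lambda^2}\int_I\frac{dt}{t^2}\int_I\frac{dt}{K(t)}\\
&\le\frac{f(\tau)-f(\tau')}{\Lambda^2}\int_I\frac{dt}{K(t)}.
\end{align*}
We insert this into \eqref{gs} and use $Q\ge0$ and \eqref{level}. This yields
\[
m(\tau_0)f(\tau_0)^2\le\|g\omega\|^2\le\frac1{\Lambda^2}\int_0^\infty\sum_{f>t}mf\,dt=\frac{\|\omega\|^2}{\Lambda^2}.
\]
By \eqref{test}, $\Lambda\to\infty$ as $\varepsilon\to0$, a contradiction.
\end{proof}

\section{Examples and Optimality}\label{sec:examples}

\subsection{Optimality of the Curvature Bounds}
We show that \eqref{test} cannot be weakened in either criterion.

\begin{theorem}[Optimality]\label{sharp}
Let $\kappa:[0,\infty)\to[1,\infty)$ be nondecreasing with $\sum\kappa(n)^{-1/2}<\infty$. For each of the conditions
\begin{itemize}
\item[(a)] $m\equiv1$ and $F(\tau)\ge-C\kappa(|\tau|)$ for all $\tau$,
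\item[(b)] $m\ge1$ and $F(\tau)\ge-C\kappa(\log m(\tau))$ for all $\tau$,
\end{itemize}
there is a connected, locally finite, two-dimensional weighted complex which satisfies it and for which, for all $\circ\in\{\pm,H\}$, $Q_D^\circ\ne Q_N^\circ$ and $\Delta_c^\circ$ is not essentially self-adjoint.
\end{theorem}
\begin{proof}
It suffices to find a $1$-form $\omega\in\ell^2$ and a $2$-form $\eta\in\ell^2$ with
\begin{equation}\label{stokes}
\delta\omega=0,\qquad\partial\eta\in C_c,\qquad\langle\omega,\partial\eta\rangle\ne0.
\end{equation}
Indeed, $\omega$ then cannot be approximated by $C_c$ in the graph norm of $\delta$, so $Q_D^+\ne Q_N^+$. The same follows for $-$ and $H$ by \cite[Proposition~4.4 and Corollary~4.6]{BK}. On a locally finite complex, the operators of $Q_D^\circ$ and $Q_N^\circ$ both extend $\Delta_c^\circ$ by \cite[Theorem~3.17]{BK}.

Let $j_0=0$, $j_{n+1}=\min\{j_n+1,\lfloor\log_4\kappa(n+1)\rfloor\}$ and $q_n=4^{j_n}$. Then $q_n\le\kappa(n)$ and $q_{n+1}/q_n\in\{1,4\}$. Moreover, $q_{n+1}^{-1/2}\le\frac12q_n^{-1/2}+2\kappa(n+1)^{-1/2}$, so
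\[
\sum_nq_n^{-1/2}<\infty.
\]

Given integers $L_0=4$ and $L_{n+1}=p_nL_n$ with $p_n\in\{1,32\}$, we triangulate a half-infinite cylinder as follows. The vertices are the pairs $(n,l)$ with $n\ge0$ and $l\in\mathbb Z/L_n\mathbb Z$, and $o=(0,0)$. The triangles are
\[
\{(n,l),(n,l+1),(n+1,p_n(l+1))\}\quad\text{and}\quad\{(n,l),(n+1,i),(n+1,i+1)\},
\]
where $p_nl\le i<p_n(l+1)$. The \emph{level} of a simplex is the smallest $n$ among its vertices. The vertex degrees are bounded, and there are at most $CL_n$ simplices of level $n$.

Place $(n,l)$ at the angle $l/L_n\in\mathbb R/\mathbb Z$, and let $\omega$ be the shortest increment of the angle along an edge. Then $\delta\omega=0$, and $|\omega|\le1/L_n$ at level $n$. Given a weight $m$, orient the cylinder and put $\eta=1/m$ on the positively oriented triangles. Then $m\,\partial\eta$ is the oriented boundary circle. Hence, $|\langle\omega,\partial\eta\rangle|=1$, and \eqref{stokes} holds. It remains to choose $L_n$ and $m$.

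(a) Let $L_n=4q_n^{5/2}$, and let $m$ be the product weight with $\mu(n,l)=q_n$. Then
\[
\|\omega\|^2+\|\eta\|^2\le C\sum_n\Big(\frac{q_n^2}{L_n}+\frac{L_n}{q_n^3}\Big)\le C\sum_nq_n^{-1/2}<\infty.
\]
To pass to the combinatorial weight, replace each vertex of level $n$ by $q_n$ copies. A set of copies is a simplex if it projects injectively onto a simplex. Each $\tau$ has $m(\tau)$ preimages. So, with weight one on the new complex, pulling back forms is an isometry which commutes with $\delta$ and $\partial$, and \eqref{stokes} persists. The vertices of level $n$ have degree at most $Cq_n$. By \eqref{Fd}, a simplex $\tau$ of level $n$ satisfies $F(\tau)\ge-Cq_n\ge-C\kappa(|\tau|)$.

(b) Let $L_n=4\cdot32^n$. At level $n$, put $m=L_nq_n^{-1/2}$ on vertices and edges, and $m=L_nq_n^{1/2}$ on triangles. Again, $\|\omega\|^2+\|\eta\|^2\le C\sum_nq_n^{-1/2}$. Near level $n$, we have $m(\sigma)/m(\tau)\le Cq_n$ for $\tau\prec\sigma$. So \eqref{bF} gives $F\ge-Cq_n\ge-C\kappa(n)$ at level $n$. Finally, $m\ge16^n$ there, so $n\le\log m$.
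\end{proof}

\subsection{Completeness and the Role of the Weight}
The first example shows that Theorem~\ref{main} does not follow from completeness of the $1$-skeleton. It is a variant of the antitrees used in \cite{HKMW}.

\begin{example}\label{cliques}
Let $X_n$, $n\ge0$, be disjoint sets with $q_n=(n+1)^4$ elements, and let $X_0=\{o\}$. Let $\Sigma$ consist of the nonempty subsets of the sets $X_n\cup X_{n+1}$, and let $m\equiv1$. By \eqref{Fd}, we have $F(\tau)\ge0$ if $\tau\subseteq X_n$. If $\tau$ meets both $X_n$ and $X_{n+1}$, then, with $q_{-1}=0$,
\[
F(\tau)\ge q_n+q_{n+1}-q_{n-1}-q_{n+2}\ge-C|\tau|^2.
\]
So Theorem~\ref{main} applies. The first inequality is an equality on edges, so $F$ is unbounded from below.

Now suppose that $\sum_{y\sim x}(\chi(x)-\chi(y))^2\le1$ for all $x$. Then the means of $\chi$ over $X_n$ and $X_{n+1}$ differ by at most $q_{n+1}^{-1/2}$, so these means are bounded. The distance from $o$ in an intrinsic metric is such a function. Hence, no intrinsic metric on the $1$-skeleton has finite balls.
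\end{example}

The second example shows that some assumption on the weight is needed.

\begin{example}\label{paths}
Let $\Sigma$ be the path on $\mathbb N_0$ with edges $e_n=(n-1,n)$, $n\geq1$.

(a) Let $m(e_n)=1$ and $m(n)=(n+1)^{-4}$. Then $F\ge0$. The functions $1$ and $f(n)=n$ lie in $\ell^2$, with $\Delta1=0$, $\Delta f\in C_c$ and $\langle\Delta f,1\rangle=-1$. So the adjoint of $\Delta^H_c$ is not symmetric.

(b) Let $m(n)=1$ and $m(e_n)=n^{3+\varepsilon}$ with $\varepsilon>0$. Then $m\ge1$ and
\[
F(e_n)=2n^{3+\varepsilon}-(n-1)^{3+\varepsilon}-(n+1)^{3+\varepsilon}\ge-Cn^{1+\varepsilon}.
\]
The forms $\omega(e_n)=n/m(e_n)$ and $\omega'(e_n)=1/m(e_n)$ lie in $\ell^2$, with $\Delta\omega=0$, $\Delta\omega'\in C_c$ and $\langle\Delta\omega',\omega\rangle=1$. Again, $\Delta_c^H$ is not essentially self-adjoint.
\end{example}

We leave two questions open. For general uniformly positive weights, consider curvature bounds in terms of $r=|\tau|$ alone. Theorem~\ref{positive} allows $-\log^2r$ and Example~\ref{paths}(b) excludes $-r^{1+\varepsilon}$, but we do not know the threshold in between. We also do not know whether a constant lower bound on $F$ implies form uniqueness for every weight.

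\end{document}
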